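# Closed geodesics with local homology in maximal degree and elliptic or hyperbolic Floquet multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hingston's theorem produces infinitely many closed geodesics from one closed geodesic with local homology in maximal degree, under a condition that forces all its Floquet multipliers to be 1. We prove that the degeneracy is needed only in one symplectic factor, which may be a single plane. The hyperbolic multipliers can be arbitrary, and the elliptic ones only have to avoid finitely many resonances. No twist, Diophantine or finite-order condition is imposed. The result holds on closed Finsler manifolds and, for positive average index, on complete Riemannian manifolds without close conjugate points at infinity.

## 1. Introduction

The existence of infinitely many closed geodesics was recently established for all Riemannian spheres [OAI], and then for all closed Riemannian manifolds of dimension at least two with finite fundamental group [CDZ, Wa]. These proofs use both compactness and time reversal. Much less is known when either is missing. Finsler spheres may have only finitely many closed geodesics [Ka], and in general even the existence of a second one is open. On non-compact manifolds, the penalization method of Benci and Giannoni [BG] was extended by Asselle and Mazzucchelli [AM1] to complete metrics *without close conjugate points at infinity*. This means that, for each $l>0$, geodesics of length at most $l$ lying outside a suitable compact set have no conjugate points.

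In both settings, a basic tool for degenerate metrics is a theorem of Hingston [Hi1]: a closed geodesic with local homology in maximal degree and maximal index growth forces infinitely many others. It enters Bangert and Long's proof that every Finsler 2-sphere has two closed geodesics [BL], and it was extended to the above non-compact manifolds in [AM2]. Its symplectic counterpart, the theorem on symplectically degenerate maxima, underlies the Conley conjecture and its relatives [Hi2, Gi, Ma, GHHM, FP].

To our knowledge, all versions of this theorem concern orbits whose Floquet multipliers are all equal to 1. For a degenerate closed geodesic on a surface this is automatic, but in higher dimension it is a severe restriction. The purpose of this paper is to remove it.

Let $\gamma$ be a closed geodesic in an $n$-dimensional manifold $M$, and let $E$ be the energy on the free loop space. Its local homology, with coefficients in any field, is
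$$\mathrm C_*(E,\gamma)=\mathrm H_*(\{E<E(\gamma)\}\cup\{\gamma\},\{E<E(\gamma)\}).$$
We denote by $\mathrm{ind}_\omega(\gamma)$, $\omega\in S^1$, Bott's index function [Bo], and by $\mathrm{ind}_+(\gamma)$ its constant value on a punctured neighborhood of $1$. Let $2a$ be the algebraic multiplicity of $1$ as an eigenvalue of the linearized Poincaré map. Let $e^{\pm2\pi i\theta_1},\dots,e^{\pm2\pi i\theta_b}$, $b\ge0$, be the other eigenvalues on the unit circle, listed with multiplicity. We say that they are *non-resonant up to order $Q$* if
$$l_1\theta_1+\dots+l_b\theta_b\notin\mathbb Z\qquad\text{for all }l\in\mathbb Z^b\text{ with }0<|l_1|+\dots+|l_b|\le Q .$$

**Theorem 1.1.** *For each $n\ge2$ there is an integer $Q=Q(n)$ with the following property. Let $M^n$ be a closed Finsler manifold, or a complete Riemannian manifold without close conjugate points at infinity. Let $\gamma$ be a non-iterated closed geodesic of length $\ell$, with positive average index if $M$ is non-compact. Assume that:*

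*(i) $a\geq1$, and $\mathrm C_*(E,\gamma)$ is non-trivial in degree $\mathrm{ind}_+(\gamma)+a$;*

*(ii) the multipliers $e^{\pm2\pi i\theta_j}$ are non-resonant up to order $Q$.*

*Then $M$ has infinitely many non-iterated closed geodesics, and the sum of their reciprocal lengths diverges. If $\gamma$ is isolated, there is also $c>0$ such that, for every $\epsilon>0$, the integers $k$ for which some closed geodesic has length in $(k\ell,k\ell+\epsilon)$ have lower density at least $c$.*

The degree in (i) is the largest one in which the local homology can be non-trivial. Hingston's theorem is the case $a=n-1$. There $\mathrm{ind}_+(\gamma)$ is the average index and (ii) is void. Katok's metrics on $S^2$ show that the theorem fails for $a=0$.

When the multiplier 1 is semisimple, $\mathrm{ind}_+(\gamma)+a=\mathrm{ind}(\gamma)+\mathrm{nul}(\gamma)$ (see the proof of Lemma 3.2). In that case no condition on the index growth is left.

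**Corollary 1.2.** *In Theorem 1.1, assumption (i) holds whenever $\gamma$ is degenerate, its multiplier $1$ is semisimple, and its local homology is non-trivial in degree $\mathrm{ind}(\gamma)+\mathrm{nul}(\gamma)$.*

The difficulty comes from the elliptic multipliers. In general no invariant submanifold is tangent to the degenerate directions. The maximum may be infinitely flat, so its effect can be smaller than the error in every Birkhoff normal form. Moreover, along the slow loops used in Hingston's argument the elliptic directions pass through an unbounded number of resonances, and no cycle can be built fiberwise.

We proceed differently. Up to a high power of its *displacement*, the Poincaré map on a center manifold commutes with an involution reversing the elliptic directions. On the fixed locus, Hingston's class persists from one iterate to the next. Each iterate near which there is no new closed geodesic makes the equivariant continuation map more divisible by the generator of $\mathrm H^*(B\mathbb Z_2)$. An index estimate shows that this cannot happen too often.

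The divisibility argument is a filtered variant of Kelly's ghost lemma [Ke], combined with Borel's localization theorem. Almost invariant elliptic manifolds and almost conserved quantities are familiar in slow–fast systems [Ne, GL], where a small parameter is given. We do not know whether (ii) can be dropped, and we do not claim that the new closed geodesics are close to $\gamma$.

### 1.1. Organization of the paper

Section 2 contains the variational setting. In Section 3 we replace the Poincaré map with a symmetric model. Section 4 contains the equivariant argument. In Section 5 we return to the loop space and prove Theorem 1.1. The two normal forms that we need are proved in the appendix.

## 2. The variational setting

Apart from the local homology in (i), all homology and cohomology groups have coefficients in $\mathbb F_2$.

### 2.1. Energy and length

Let $L$ be the length function on the free loop space $\Lambda M=W^{1,2}(\mathbb R/\mathbb Z,M)$.

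**Lemma 2.1.** *Let $M$ be as in Theorem 1.1 and $0<l<l'$. Assume that $\mathrm H_i(\{L<l'\},\{L<l\})\ne0$, with $i>n$ if $M$ is non-compact. Then some closed geodesic has length in $[l,l']$.*

*Proof.* A compact family of loops can be replaced by broken geodesics, parametrized almost proportionally to arc length, without increasing $L$. Hence $\{E<l^2\}\subset\{L<l\}$ is a homology equivalence. For closed $M$ we conclude by the deformation lemma.

In the non-compact case we use the following facts from [BG, AM1], see [AM2, Section 2.2]. There are functions $f_j\ge0$ on $M$, whose supports leave every compact set, such that $E_j(\zeta)=E(\zeta)+f_j(\zeta(0))$ satisfies the Palais–Smale condition. For large $j$, each critical point with $E_j\le l'^2$ based in $\operatorname{supp}f_j$ has index plus nullity at most $n$.

If no closed geodesic has length in $[l,l']$, these are the only critical points with value in $[l^2,l'^2]$. So $\mathrm H_i(\{E_j<l'^2\},\{E_j<l^2\})=0$. A given relative cycle for $E$ is a relative cycle for $E_j$ when $j$ is large. Since $E\le E_j$, it bounds. ∎

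### 2.2. Words of generating functions

A *letter* is a function $W=W^\infty+W'$ on $\mathbb R^d\times\mathbb R^d$ with $W(0)=0$ and $\mathrm dW(0)=0$. Here $W^\infty$ is a quadratic form with invertible mixed Hessian, and $W'$ has bounded derivatives of positive order and small Hessian. A letter generates the symplectic diffeomorphism
$$\varphi_W(q,-\partial_1W(q,q'))=(q',\partial_2W(q,q')).$$
A *word* $u=W_1\cdots W_J$ has an associated map and action
$$\varphi_u=\varphi_{W_J}\circ\dots\circ\varphi_{W_1},\qquad A_u(q)=\sum_{i\in\mathbb Z_J}W_i(q_{i-1},q_i).$$
It is *quadratic* if it equals $u^\infty=W_1^\infty\cdots W_J^\infty$. Every linear symplectic map comes from a quadratic word with two letters. The inverse word $u^{-1}$ consists of the letters $-W_i(q',q)$ in reverse order.

For a function $f$ on $\mathbb R^{2d}$ with small Hessian, the *block* $[f]$ is the word with letters $-q\cdot p$ and $p\cdot q'-f(q',p)$, as in [Ch]. Its map $\sigma_f(q,p)=(q',p')$ is given by
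$$q'=q+\partial_pf(q',p),\qquad p'=p-\partial_qf(q',p).$$

We use two conventions. All maps are of class $C^r$ with $r$ finite and as large as needed; only finitely many derivatives will be lost. The smallness of the terms $W'$ is relative to finitely many quadratic words fixed in advance, and never depends on the order of iteration.

The derivative $\partial_{q_i}A_u$ is the jump of the momentum at $q_i$. Thus critical points of $A_u$ correspond to fixed points of $\varphi_u$. The critical values are the symplectic actions of the fixed points, normalized to vanish at $0$. They are unchanged if $\varphi_u$ is conjugated by a symplectomorphism fixing $0$. They form a null set by Sard's theorem, since nullities are at most $2d$.

Whenever we consider $A_u$, the map $\varphi_{u^\infty}$ will not have the eigenvalue 1, so that $|\nabla A_u(q)|\ge c|q|-C$. For regular values $s<t$ we set
$$\mathrm H^*(A;s,t)=\mathrm H^*(\{A<t\},\{A<s\}).$$

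Besides cyclic permutation of the letters, we use two *moves*.

**Deformation.** This is a path of words with fixed quadratic parts and a fixed set of critical values. The vector field $-\partial_\lambda A\,\nabla A/|\nabla A|^2$, cut off near finitely many regular levels, is bounded. It generates an isotopy matching the corresponding sublevel sets.

**Stabilization.** This is the insertion or deletion of a quadratic word whose map is the identity. Let such a word go from $q$ to $q'$. Completing the square in its interior variables, the sum of its letters takes the form $p\cdot(q'-q)+B(y)$, with $B$ non-degenerate. Write the next letter as $W(q',q'')=W(q,q'')+(q'-q)\cdot G$, and absorb $G$ into $p$. The new action becomes the direct sum of the old one and a non-degenerate quadratic form. This change of variables involves only the inserted word and the next letter. Splitting off a non-degenerate quadratic direct summand will also be called a stabilization.

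The moves induce isomorphisms of the groups $\mathrm H^*(A;s,t)$, given by homeomorphisms and by Thom isomorphisms. They are natural in the levels and commute with coboundaries. More precisely, they are zigzags of filtered quasi-isomorphisms of cochain complexes, for the filtration by any finite set of regular levels. If a finite group preserves the data, all of this can be done equivariantly. In particular, applying a move to each period of $u^k$ gives $\mathbb Z_k$-equivariant isomorphisms.

**Lemma 2.2.** *If $\varphi_u=\varphi_v$, then $u$ and $v$ are related by moves that do not change the map.*

*Proof.* Append $[0]$ to $u$. Deform the letters of $u$ linearly to their quadratic parts, and compensate in the last block. We reach $u^\infty[f]$, where $\sigma_f=\varphi_u\circ\varphi_{u^\infty}^{-1}$. Since $\varphi_u-\varphi_{u^\infty}$ is bounded, $\varphi_{u^\infty}=\varphi_{v^\infty}$. Hence $v$ is related to $v^\infty[f]$ with the same $f$. Both words are obtained from $v^\infty(v^\infty)^{-1}u^\infty[f]$ by a deletion. ∎

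### 2.3. Marked words

Let $\chi\ge0$ be a $C^2$-small function on $\mathbb R^{2d}$ vanishing near $0$, with Hamiltonian flow $\kappa_s$. To *mark* a junction between two letters with $\chi$ means to insert $\kappa_s$ there and absorb it into one of the two letters. We obtain actions $A^s$, $s\in[-1,1]$. By the Hamilton–Jacobi equation, $\partial_sA^s$ is the value of $-\chi$ at the phase point of the junction. Therefore
$$A^{-1}\ge A^0\ge A^1.$$

A mark can be slid to an adjacent letter by splitting $\kappa_s=\kappa_{\lambda s}\circ\kappa_{(1-\lambda)s}$. When it crosses a letter, $\chi$ is transported by the map of that letter. Sliding is a deformation for each $s$. It preserves the above inequalities and does not change $A^0$.

Before a stabilization we can slide the mark out of the way, so that the change of variables does not depend on $s$. Consequently, moves that preserve the critical values of $A^{-1},A^0,A^1$ induce isomorphisms commuting with the restrictions
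$$\mathrm H^*(A^1;s,t)\to \mathrm H^*(A^0;s,t)\to\mathrm H^*(A^{-1};s,t).$$
For deformations, this is seen on the total spaces of the three families of sublevel sets. It applies to the moves of Lemma 2.2, performed on each period, when the mark lies between two periods.

## 3. A symmetric model for the Poincaré map

From now on $\gamma$ is as in Theorem 1.1 and is isolated. We set $d=n-1$ and $e=a+b$.

### 3.1. Broken geodesics

Parametrize $\gamma$ by arc length and fix a large $J$. Choose small discs $\Sigma_i$, $i\in\mathbb Z_J$, orthogonal to $\gamma$ at $\gamma(i\ell/J)$, with coordinates in $\mathbb R^d$. The germs
$$W_i(q,q')=\operatorname{dist}(q,q')-\ell/J,\qquad q\in\Sigma_{i-1},\ q'\in\Sigma_i,$$
generate local symplectic maps whose composition is the Poincaré map $\varphi$. The function
$$\mathcal L_k(q)=\sum_{i\in\mathbb Z_{kJ}}W_i(q_{i-1},q_i)$$
is the length of the geodesic polygon with vertices $q_i$, minus $k\ell$.

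We use the standard reduction to broken geodesics (compare [BL, Section 3] and [AM2, Section 3]). The origin is an isolated critical point of $\mathcal L_1$, with local homology $\mathrm C_*(E,\gamma)$. The number $\mathrm{ind}_\omega(\gamma)$ is the index of the *$\omega$-Hessian*, that is, of the second variation on complex sequences with $q_{i+J}=\omega q_i$.

### 3.2. Construction of the model

Put $N=300n$. Fix $\eta=\eta(n)\le1/(20n)$ small enough for Proposition A.2. For each $b<n$, choose a real trigonometric polynomial on $\mathbb R^b/\mathbb Z^b$ with positive mean that is non-positive outside $(0,\eta/20)^b$. Let $Q(n)$ be at least $4N$ and at least twice the degrees of these polynomials.

By (ii), in suitable linear symplectic coordinates $(z,w,v)\in\mathbb R^{2a}\times\mathbb R^{2b}\times\mathbb R^{2d-2e}$ we have
$$\mathrm d\varphi(0)=P_z\oplus P_w\oplus P_v.$$
Here $P_z$ is unipotent and $P_v$ is hyperbolic. For a suitable choice of the signs of the $\theta_j$, the map $P_w$ is the time-one map of $\sum\pi\theta_j|w_j|^2$.

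By (ii) again, the average of our trigonometric polynomial along the odd multiples of $\theta$ equals its mean. Hence there is an **odd** integer $k_0>0$ with
$$k_0\theta_j\in(0,\eta/20)+\mathbb Z,\qquad j=1,\dots,b.\tag{3.1}$$
A unipotent symplectic matrix is symplectically conjugate to matrices arbitrarily close to the identity. So we may assume that $k_0\|P_z-\mathrm{id}\|$ is much smaller than $\eta$.

A $C^r$ center manifold of $\varphi$ is symplectic, and we choose Darboux coordinates in which it is $\{v=0\}$. We apply Proposition A.1 on it. This gives a symplectic change of coordinates $h$ such that
$$h\varphi h^{-1}=(\mathrm{id}\oplus P_w\oplus P_v)\circ\sigma_F .$$
The quadratic part of $F$ is a form $f_2(z)$, and $\partial_vF(z,w,0)=0$. Moreover, the function
$$F_{\rm odd}=\tfrac12\big(F(z,w,0)-F(z,-w,0)\big)$$
and its differential are $O(|\varphi-\mathrm{id}|^N)$.

Let $\rho$ be a radial cut-off function, equal to 1 near $0$ and rescaled to have very small support. For small $\beta>0$ set
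$$\tilde F=\rho\,(F-F_{\rm odd})+(1-\rho)\big(f_2(z)+\beta|z|^2+\beta|w|^2\big),\qquad \Phi=(\mathrm{id}\oplus P_w\oplus P_v)\circ\sigma_{\tilde F}.$$
The map $\Phi$ is linear at infinity and as $C^1$-close to $\mathrm d\Phi(0)$ as we wish. As $\beta$ varies, the $(z,w)$-part of the linear map at infinity describes a positive path. We can therefore choose $\beta$ so that none of its eigenvalues is a root of unity.

The map $\Phi$ preserves $\mathbb R^{2e}=\{v=0\}$, and its restriction $\bar\varphi$ commutes with
$$\iota(z,w)=(z,-w).$$
The $v$-component of $\Phi(z,w,v)$ differs from $P_vv$ by at most a small multiple of $|v|$.

Extend $h$ to a symplectomorphism that is linear at infinity and $C^1$-close to $\mathrm dh(0)$. Extend $W_1,\dots,W_{J-1}$ to letters. Complete them with a letter $\tilde W_J$ to a word $u$ such that $\varphi_u=h^{-1}\Phi h$. The Hamilton–Jacobi equation along the path $F-\lambda F_{\rm odd}$ gives, near the origin,
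$$|\tilde W_J(q,q')-W_J(q,q')|\le C|\varphi_u(x)-x|^N,\qquad x=(q',\partial_2\tilde W_J(q,q')).\tag{3.2}$$

Let $L_z,L_w,L_v$ be quadratic two-letter words for $\mathrm{id},P_w,P_v$. The word $\bar u=[\tilde F|_{v=0}]\,(L_z\oplus L_w)$ generates $\bar\varphi$ and is $\iota$-invariant.

**Lemma 3.1.** *The words $u^k$ and $\bar u^k$ are related by $\mathbb Z_k$-equivariant moves. A mark $\chi(z,w)$ between two periods of $\bar u^k$ corresponds to the mark $\chi\circ h$ between two periods of $u^k$.*

*Proof.* Let $\mathbf h$ be a word for $h$, and let $u'=[\tilde F](L_z\oplus L_w\oplus L_v)$. By Lemma 2.2 and a cyclic permutation, $u$ is related to $\mathbf hu'\mathbf h^{-1}$, then to $u'\mathbf h^{-1}\mathbf h$, and then to $u'$.

Now deform $\tilde F$ linearly to $\tilde F(z,w,0)$. By hyperbolicity, all periodic orbits lie in $\{v=0\}$ throughout this path, with or without the mark. So the critical values do not change. At the end, the $v$-variables split off as a non-degenerate quadratic form. ∎

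### 3.3. Positivity

**Lemma 3.2.** *The origin is an isolated critical point and a strict local minimum of $f(z)=F(z,0,0)$.*

*Proof.* Along the path $F-\lambda F_{\rm odd}$, the fixed point $0$ stays uniformly isolated and its linearization does not change. The same holds, up to conjugation, along the moves of Lemma 3.1 with $k=1$. Stabilizations shift the local homology and the indices of all the $\omega$-Hessians by the same amount. Hence (i) holds for $A_{\bar u}$.

This function is $\iota$-invariant, and its Hessian in the $w$-variables is non-degenerate. By the parametrized Morse lemma, restricting to $w=0$ shifts the local homology by the index of that Hessian. It shifts the indices for $\omega$ near 1 by the same amount. After deleting $L_z$, we see that (i) holds for the word $[f]$, whose action is $-f$.

The $\omega$-Hessian of $[f]$ is a Hermitian form on $\mathbb C^{2a}$, non-degenerate for $\omega\ne1$. At $\omega=-1$ its index is $a$, because $f_2$ is small. Thus $\mathrm{ind}_+=a$ for this word. So (i) says that $-f$ has non-trivial local homology in the top degree $2a$, and therefore a strict local maximum.

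If $P_z=\mathrm{id}$, then $f_2=0$ and the index plus the nullity of $-f$ is $2a=\mathrm{ind}_++a$. This proves the identity used in Corollary 1.2. ∎

Write $\psi=\bar\varphi^{k_0}=\sigma_S$ with $S(0)=0$. By (3.1), $\|\mathrm d^2S\|\le\eta$ everywhere, and $S$ is even and uniformly convex in $w$.

**Lemma 3.3.** *The function $S$ is positive outside the origin, and differs from a positive definite quadratic form by a bounded function. Near the origin there is a function $K$ such that*
$$\tfrac12S\le K\le\tfrac32S,\qquad|K\circ\psi-K|\le CK^{N/2},\qquad|\bar\varphi-\mathrm{id}|\le CK^{1/2}.\tag{3.3}$$

*Proof.* By Lemma 3.2, $\tilde f=\tilde F(\cdot,0,0)$ is positive outside $0$. The path $(\sigma_{\lambda\tilde f})^{k_0}$, $\lambda\in[0,1]$, therefore has a Hamiltonian that is positive outside $0$. By the Hamilton–Jacobi equation, $S(z,0)>0$ for $z\neq0$. The same applies to the linear map at infinity. Convexity in $w$ gives the first assertion.

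Near the origin,
$$\psi(x)-x=\Big(\sum_{j<k_0}(P_z\oplus P_w)^j+o(1)\Big)(\bar\varphi(x)-x),$$
and the sum is invertible by (3.1). Thus $|\bar\varphi-\mathrm{id}|$, $|\psi-\mathrm{id}|$ and $|\nabla S|$ are comparable. In particular $0$ is an isolated critical point of $S$. Also $|\nabla S|^2\le2\eta S$, since $S\geq 0$.

The function $K$ of Proposition A.2 satisfies $|\nabla K-\nabla S|\le\frac12|\nabla S|$. Integrating along the anti-gradient lines of $S$, which converge to $0$, gives $|K-S|\le\frac12S$. The other two estimates follow. ∎

We extend $K$ to $\mathbb R^{2e}$, with bounded derivatives, so that it is bounded away from zero outside each neighborhood of $0$. We also regard it as a function of $(z,w,v)$ independent of $v$.

## 4. Persistence of the local class

### 4.1. Continuation maps

Let $A_m$ be the action of $[S]^m$. With $x_j=(q_{j+1},p_j)\in\mathbb R^{2e}$,
$$A_m(x)=B_m(x)-\sum_{j\in\mathbb Z_m}S(x_j),\qquad B_m(x)=\sum_{j\in\mathbb Z_m}p_j\cdot(q_{j+1}-q_j).$$
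The Hessian of $B_m$ has eigenvalues $\pm2|\sin(\pi l/m)|$, $l\in\mathbb Z_m$, each repeated $e$ times. At most $\eta m+1$ values of $l$ satisfy $|\sin(\pi l/m)|\le\eta$. A small Morse perturbation of $A_m$ then shows that
$$\mathrm H^i(A_m;s,t)=0\qquad\text{if }|i-em|>e(\eta m+1).\tag{4.1}$$

Since $S\ge0$, the sublevel sets of $[S]^m[0]$ are contained in those of $[S]^{m+1}$. Restriction followed by the deletion of $[0]$ defines
$$\mathcal C:\mathrm H^*(A_{m+1};s',t')\to\mathrm H^{*-e}(A_m;s,t),\qquad s\le s',\ t\le t'.$$

Let $k=k_0m$. By Lemma 2.2, $[S]^m$ and $\bar u^k$ are related by $\iota$-equivariant moves. We use them to transport the operator $\sum_{g\in\mathbb Z_k}g^*$ to an operator $\mathrm{Av}$ on $\mathrm H^*(A_m;s,t)$.

Fix $\epsilon>0$. Let $\mu$ be a large even integer, and set
$$\delta=\mu^{-1/20},\qquad\nu=\delta^{N/2-21}.$$
Notice that $\mu\nu=o(\mu^{-6n})$. Constants $c,C>0$ will not depend on $\mu$. For odd $m\in(\mu,2\mu)$ we define
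$$\Psi_m=\mathcal C\circ\mathrm{Av}\circ\mathcal C:\mathrm H^*(A_{m+1};s+\nu,t+\nu)\to\mathrm H^{*-2e}(A_{m-1};s,t).$$
The same construction applies to $\iota$-equivariant cohomology. It also applies to the restrictions $A_m^\iota$ of $A_m$ to the fixed subspace $\{w=0\}$. In all three cases we set
$$\Psi=\Psi_{\mu+1}\circ\Psi_{\mu+3}\circ\dots\circ\Psi_{2\mu-1}.$$

### 4.2. The fixed locus

The last step of the next proof is a version of Hingston's cycle deformation, compare [Hi1, Ma].

**Lemma 4.1.** *Let $\mu$ be large. For regular levels $t>\epsilon/2$ and $t_0>0$, with $t_0$ small enough depending on $\mu$, the map*
$$\Psi:\mathrm H^*(A^\iota_{2\mu};t_0+\mu\nu/2,\,t+\mu\nu/2)\to\mathrm H^*(A^\iota_\mu;t_0,t)$$
*is non-zero.*

*Proof.* Fix a regular level $t_-\in(-2,-1)$. For an action $A$, let $D$ be a small disc through $0$ tangent to a maximal positive subspace of $\mathrm d^2A(0)$. Then $A>0$ on $D\setminus\{0\}$. For $0<s<\min A|_{\partial D}$, the set $D\cap\{A<s\}$ is a closed submanifold of $\{A<s\}$. We call its Poincaré dual in $\mathrm H^*(A;t_-,s)$ the *local class*.

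Maximal positive subspaces form a connected set. Hence, for small $s$, the local class does not depend on $D$. It is preserved by symmetries, by stabilizations, and by deformations along which the nullity at $0$ is constant. Since $k_0m$ is odd, it is preserved by $\mathrm{Av}$.

The complexified Hessian of $A_m^\iota$ at $0$ is the sum, over $\omega^m=1$, of the $\omega$-Hessians of one block. For $\omega=1$ this form is non-positive. For $\omega\neq1$ it is non-degenerate of signature $(a,a)$, as in Lemma 3.2. So the positive index of $A_m^\iota$ is $a(m-1)$. On the fixed locus, $[S]^m[0]$ and $[S]^{m+1}$ therefore have the same positive index, and a disc for the latter is a disc for the former. Thus $\mathcal C$ also preserves the local class at small levels.

The determinant of the $\omega$-Hessian is a trigonometric polynomial of degree at most $a$, vanishing on $S^1$ only at $1$. The positive eigenvalues of $\mathrm d^2A_m^\iota(0)$ are therefore at least $cm^{-2a}$. On the positive eigenspace,
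$$A_m^\iota(x)\ge cm^{-2a}|x|^2-C|x|^3 .$$
Hence the local class of $A^\iota_{2\mu}$ is defined up to the level $c\mu^{-6a}$, which exceeds $t_0+\mu\nu/2$. By naturality in the levels, $\Psi$ maps it to the local class $\mathfrak o\in\mathrm H^*(A_\mu^\iota;t_-,t_0)$.

Since $\Psi$ commutes with coboundaries, it remains to prove that $\mathfrak o$ does not extend to $\{A^\iota_\mu<t\}$. Let $V$ be the sum of the non-positive eigenspaces of $B_\mu$ on the fixed locus. We have $A_\mu^\iota<0$ on $V\setminus\{0\}$. So $V$ meets $D$ only at $0$, transversely and with complementary dimension. A large ball in $V$ is thus a relative cycle on which $\mathfrak o$ takes the value 1.

Let $y$ be an eigenvector with $B_\mu(y)=\sin(\pi/\mu)|y|^2$ and $|y|^2=\mu\epsilon/2\pi$. By Lemma 3.3 there is $c_\epsilon>0$ such that $S(z,0)\ge c_\epsilon(|z|^2-\epsilon/4\pi)$. For $x\in V$ and $\lambda\in[0,1]$ we get
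$$A_\mu^\iota(x+\lambda y)\le\frac\epsilon2-c_\epsilon\max\Big\{0,\ |x|^2+\lambda^2|y|^2-\frac{\mu\epsilon}{4\pi}\Big\}.$$
This is always less than $t$. It is less than $t_-$ when $|x|$ is large, and also when $\lambda=1$ and $\mu$ is large. So the cycle bounds in $(\{A_\mu^\iota<t\},\{A_\mu^\iota<t_-\})$. ∎

### 4.3. Passing through the resonances

Choose levels $t_0<t_1<\dots<t_R$, with $t_0$ as in Lemma 4.1, such that
$$t_R\in(\epsilon/2,3\epsilon/4),\qquad t_i-t_{i-1}\le\delta^{14},\qquad R=O(\delta^{-14})=o(\mu).$$
We require all the numbers $t_i+j\nu$, $0\le j\le\mu$, to be regular values of the $A_m$ with $\mu\le m\le2\mu$, and of their marked versions used in Section 5.1.

We call an odd $m\in(\mu,2\mu)$ *silent* if the non-equivariant map $\Psi_m$ vanishes for each of the $R$ windows
$$(s,t)=(t_{i-1},t_i)+\nu(m-1-\mu)/2 .$$

**Proposition 4.2.** *For large $\mu$, fewer than $\mu/4$ of the $\mu/2$ odd integers in $(\mu,2\mu)$ are silent.*

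*Proof.* For even $m$ write $X_i=\{A_m<t_i+\nu(m-\mu)/2\}$. The $\iota$-equivariant cohomology of $(X_R,X_0)$ is computed by $C^*(X_R,X_0)\otimes\mathbb F_2[\alpha]$, where $\deg\alpha=1$ and the differential is $\mathrm d+\alpha(1+\iota^*)$. We filter this complex by mixing action and equivariant degree:
$$\mathcal F^p=\sum_{i+j\ge p}\alpha^j\,C^*(X_R,X_i).$$
The filtration is finite in each degree, $\mathcal F^0$ is the whole complex, and the elements of $\mathcal F^p$ are divisible by $\alpha^{p-R}$ for $p\ge R$. The cohomology of the associated graded complex is
$$\bigoplus_i\mathrm H^*(X_i,X_{i-1})\otimes\mathbb F_2[\alpha].$$

Each $\Psi_m$ preserves the filtration. On the graded cohomology it acts by the non-equivariant maps of the windows. Hence, if $m$ is silent, $\Psi_m$ sends classes represented in $\mathcal F^p$ to classes represented in $\mathcal F^{p+1}$.

Suppose that $p\geq\mu/4$ integers are silent. Then the image of the equivariant map $\Psi$ is divisible by $\alpha^{p-R}$. By (4.1) and the Gysin sequence, its source is generated over $\mathbb F_2[\alpha]$ in degrees at most $2e\mu+e(2\eta\mu+1)$. Its target vanishes in degrees below $e\mu-e(\eta\mu+1)$. The map lowers degrees by $e\mu$, and for large $\mu$
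$$p-R>e(3\eta\mu+2).$$
So $\Psi$ kills all the generators, and vanishes in equivariant cohomology.

By the localization theorem, after inverting $\alpha$ the restriction to the fixed locus is an isomorphism. It commutes with maps induced by equivariant inclusions and homeomorphisms. It carries each Thom isomorphism to a power of $\alpha$ times the Thom isomorphism of the fixed locus. Therefore $\Psi$ vanishes on the fixed locus too, contradicting Lemma 4.1. ∎

## 5. From local to global

Let $m$ be an odd integer that is not silent, and let $(s,t)$ be a window on which $\Psi_m\ne0$. We set $k=k_0m$.

### 5.1. Localization near the iterated geodesic

**Lemma 5.1.** *For large $\mu$ there are $\mathbb Z_k$-invariant open sets $U\Subset U'\subset(\mathbb R^d)^{kJ}$, on which $\max_i|q_i|\to0$ as $\mu\to\infty$, with the following property. Put $Y_r=U'\cap\{\mathcal L_k<r+\nu/2\}$. There are classes*
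$$\mathfrak z\in\mathrm H_i(Y_t,Y_s),\qquad\zeta\in\mathrm H^i\big(Y_t,\,Y_s\cup(Y_t\setminus\overline U)\big)$$
*such that $\sum_{g\in\mathbb Z_k}\langle g^*\zeta,\mathfrak z\rangle\ne0$. If $\gamma$ has positive average index, then $i>n$.*

*Proof.* **Step 1: a mark.** Let $\chi$ be a non-decreasing function of $K/\delta$, equal to $0$ on $\{K\le\delta\}$ and to $3\delta^{14}$ on $\{K\ge2\delta\}$. Its $C^2$-norm tends to zero.

Marking the last block of $[S]^m$ with the time $-1$ map of $\chi$ lowers $S$ by at most $3\delta^{14}$, and only where $S\ge c\delta$. So the new function is still non-negative. Marking an additional block $[0]$ with the time $1$ map gives a function between $0$ and $S$, for the same reason. Hence $\Psi_m$ factors through
$$\mathrm H^*(A^1;s+\nu,t+\nu)\longrightarrow\mathrm H^*(A^0;s,t)\xrightarrow{\ \mathrm{Av}\ }\mathrm H^*(A^0;s,t)\longrightarrow\mathrm H^*(A^{-1};s,t),\tag{5.1}$$
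and this composition is non-zero.

By Section 2.3 and Lemma 3.1, we may take $A=A^0$ in (5.1) to be the action of $u^k$, with the mark in its last letter. For $j\in\mathbb Z_k$, let $x_j=(y_j,v_j)\in\mathbb R^{2e}\times\mathbb R^{2d-2e}$ be the image under $h$ of the outgoing phase point of the $j$-th period. Then
$$A^{\mp1}=A\pm3\delta^{14}\qquad\text{wherever }K(x_0)\ge2\delta.\tag{5.2}$$

**Step 2: almost critical points.** Consider the $\mathbb Z_k$-invariant set
$$Z=\{q:\ |\nabla A(q)|\le\delta^{12},\ \min_jK(x_j)\le3\delta\}.$$
On $Z$ we have $\sum_j|x_{j+1}-\Phi(x_j)|^2\le C\delta^{24}$. By hyperbolicity, $\sum_j|v_j|^2\le C\delta^{24}$. Therefore
$$\sum_j|y_{j+k_0}-\psi(y_j)|\le C\sqrt k\,\delta^{12}\le C\delta^2.$$
Start at an index where $K\le3\delta$, and advance by steps of $k_0$. By (3.3), as long as $K\le4\delta$ its total change is at most $C\delta^2+Ck\delta^{N/2}<\delta$. So $K\le4\delta$ on the whole residue class modulo $k_0$.

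Every other index is fewer than $k_0$ steps away. It follows that all the $q_i$ tend to $0$ uniformly, and that $|\Phi(x_j)-x_j|\le C\delta^{1/2}$ for all $j$.

Let $U$ and $U'$ be the open Euclidean neighborhoods of $Z$ of radii $\delta$ and $2\delta$. The last two conclusions hold on $U'$ as well. By (3.2),
$$|A-\mathcal L_k|\le Ck\delta^{N/2}<\nu/2\qquad\text{on }U'.\tag{5.3}$$

**Step 3: the classes.** Let $G$ be the time $c\delta$ map of the vector field $-\nabla A/\max\{|\nabla A|,\delta^{12}\}$. We take $c<1$ so small that $K(x_0)$ varies by less than $\delta$ along each orbit segment. Suppose that a segment contains a point with $K(x_0)\le2\delta$. Then either it meets $Z$, and so lies in $U$, or $A$ drops along it by at least $c\delta^{13}>3\delta^{14}$.

Write $X_r=\{A<r\}$, and recall that $t-s\le\delta^{14}$. The alternative above and (5.2) give
$$G(\{A^{-1}<t\})\subset(U\cap X_t)\cup X_s,\qquad G(X_{t+\nu}\setminus\overline U)\subset\{A^1<s+\nu\}.$$

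Choose a cohomology class in the source of (5.1), and a homology class of $A^{-1}$ that pairs non-trivially with its image. By the first inclusion and excision, the image of the homology class in $\mathrm H_*(X_t,X_s)$ comes from $(U\cap X_t,U\cap X_s)$. By the second, the restriction of the cohomology class to $(X_{t+\nu},X_{s+\nu})$ comes from
$$\mathrm H^*\big(X_{t+\nu},\,X_{s+\nu}\cup(X_{t+\nu}\setminus\overline U)\big).$$
By (5.3), $U\cap X_r\subset Y_r\subset X_{r+\nu}$ for all $r$. These inclusions give $\mathfrak z$ and $\zeta$.

If the average index is positive, the second variation at $0$ of the infinite word $\cdots uuu\cdots$ is negative on some finitely supported sequence. The model can be chosen with the Hessians of its letters as uniformly close as we wish to their values at $0$. Then, at every point, $\mathrm d^2A$ is negative definite on the span of at least $ck$ separated translates of that sequence. So $\mathrm H_i(X_t,X_s)=0$ for $i<ck$, and $i>n$ for large $\mu$. ∎

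### 5.2. Extension to the free loop space

Set $\Lambda_r=\{L<k\ell+r+\nu/2\}$. We extend $\zeta$ by cutting loops along the discs $\Sigma_i$, in the spirit of [GH].

**Lemma 5.2.** *$\mathrm H^i(\Lambda_t,\Lambda_s)\ne0$.*

*Proof.* Consider the compact manifold with corners
$$\Delta=\{\tau_1\le\dots\le\tau_{kJ}\le\tau_1+1\}/\mathbb Z,$$
and the map $\mathrm{ev}:\Lambda_t\times\Delta\to M^{kJ}$ that evaluates a loop at the times $\tau_j$. We regard $U'$ as a subset of $\prod_j\Sigma_j\subset M^{kJ}$, with tubular neighborhood $U'\times(-1,1)^{kJ}$.

The product of $\zeta$ with the Thom class is defined on the open set $Y_t\times(-1,1)^{kJ}$ and is supported on $(Y_t\cap\overline U)\setminus Y_s$. An inscribed polygon is no longer than the loop. So the preimage of this support under $\mathrm{ev}$ equals the preimage of the compact set $\overline U\setminus Y_s$, and is closed. It misses $\Lambda_s\times\Delta$ for the same reason. It misses $\Lambda_t\times\partial\Delta$ because consecutive discs are disjoint.

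By excision we obtain a class on $(\Lambda_t,\Lambda_s)\times(\Delta,\partial\Delta)$. Its slant product with $[\Delta]$ is a class $\hat\zeta\in\mathrm H^i(\Lambda_t,\Lambda_s)$.

Let $\jmath:(Y_t,Y_s)\to(\Lambda_t,\Lambda_s)$ send $q$ to its geodesic polygon. We claim that $\mathrm{ev}(\jmath(q),\tau)\in\prod_j\Sigma_j$ only when $\tau$ lists the vertices, up to a shift by whole periods.

The discs are small and $\jmath(q)$ is close to $\gamma^k$. Hence each $\tau_j$ is close to one of the finitely many times at which $\gamma^k$ passes through the center of $\Sigma_j$. These times are again cyclically ordered. They cut $\gamma^k$ into $kJ$ arcs, each of length at least $\ell/J$, and hence exactly $\ell/J$. Each arc is then the unique minimizing geodesic between consecutive centers. Since $\gamma$ is non-iterated, the claim follows.

There are therefore exactly $k$ solutions $\tau$. At each of them the polygon crosses every disc transversely, and the value of $\mathrm{ev}$ is $g\cdot q$ for the corresponding $g\in\mathbb Z_k$. Thus $\jmath^*\hat\zeta=\sum_gg^*\zeta$, which is non-zero on $\mathfrak z$. ∎

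### 5.3. Proof of Theorem 1.1

If $\gamma$ is not isolated, there are infinitely many non-iterated closed geodesics of bounded length, and we are done. Assume that it is isolated, and fix $\epsilon\in(0,\ell)$.

By Proposition 4.2, for each large even $\mu$ at least $\mu/4$ odd integers $m\in(\mu,2\mu)$ are not silent. For each of them, with $k=k_0m$, Lemmas 5.1, 5.2 and 2.1 give a closed geodesic with length in
$$[k\ell+s+\nu/2,\ k\ell+t+\nu/2]\subset(k\ell,k\ell+\epsilon).$$
These integers $k$ have lower density at least $1/(8k_0)$, independently of $\epsilon$.

Suppose now that the lengths $\ell_i$ of the non-iterated closed geodesics satisfy $\sum1/\ell_i<\infty$. Let $D_i(\epsilon)$ be the set of $k$ such that $(k\ell,k\ell+\epsilon)$ contains a multiple of $\ell_i$. Its density tends to $0$ with $\epsilon$. Indeed, if $\ell/\ell_i$ is rational the set is eventually empty, and otherwise Weyl's equidistribution theorem applies.

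Moreover, $D_i(\epsilon)$ has at most $(T+1)\ell/\ell_i$ elements in $[1,T]$. Hence, for every $I$, the upper density of $\bigcup_iD_i(\epsilon)$ is at most
$$\sum_{i\le I}\operatorname{density}(D_i(\epsilon))+\ell\sum_{i>I}1/\ell_i .$$
Choosing $I$ large and then $\epsilon$ small makes this less than $1/(8k_0)$, a contradiction. ∎

## Appendix A. Normal forms modulo powers of the displacement

Let $\varphi$ be a germ of symplectomorphism of $(\mathbb R^{2e},0)$, and let $\Omega$ be the symplectic form. Put $g=\varphi-\mathrm{id}$, and let $\mathfrak a$ be the ideal generated by the components of $g$. We fix $N\geq2$ and write $\equiv$ for congruence modulo $\mathfrak a^N$. Since $g$ may be flat in some directions, these congruences are not statements about Taylor series at the origin.

### A.1. A functional calculus

Consider the unfolding $\Theta(x,c)=(\varphi(x)-c,c)$. Its fixed set is the submanifold $\{y=0\}$, where $y=g(x)-c$. In the coordinates $(x,y)$,
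$$\Theta(x,y)=\big(x+y,\ \mathrm d\varphi(x)y+O(|y|^2)\big).$$

Let $\mathcal J$ be the complex Banach algebra of $N$-jets along $\{y=0\}$. Its elements are sums $\sum_{|\beta|\le N}F_\beta(x)y^\beta$, with $F_\beta$ of class $C^{r-|\beta|}$ on a small closed ball. Polynomials in $(x,c)$ are dense in $\mathcal J$.

The automorphism $T=\Theta^*$ of $\mathcal J$ is bounded and triangular with respect to the degree in $y$. Its diagonal blocks are multiplications by the symmetric powers of $\mathrm d\varphi(x)$. By shrinking the ball, we make its spectrum as close as we wish to the set of products of at most $N$ eigenvalues of $\mathrm d\varphi(0)$.

The operator $T$ preserves two bounded bilinear operations $\mathsf b$. One is the product. The other is the Poisson bracket in $x$ at fixed $c$, with values in $(N-1)$-jets. Let $\mathsf h$ be holomorphic on disjoint discs containing the products of at most $2N$ eigenvalues. Then
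$$\mathsf h(T)\,\mathsf b(F,G)=\frac1{(2\pi i)^2}\oint\!\!\oint\mathsf h(\lambda\lambda')\,\mathsf b\big((\lambda-T)^{-1}F,(\lambda'-T)^{-1}G\big)\,\mathrm d\lambda\,\mathrm d\lambda'.$$
This is clear for monomials, and follows in general from Runge's theorem. We draw two consequences:

- If $\mathsf h(\lambda\lambda')=\mathsf h(\lambda)\mathsf h(\lambda')$, then $\mathsf h(T)$ preserves both operations.
- If $\mathsf h(\lambda\lambda')=\mathsf h(\lambda)+\mathsf h(\lambda')$, then $\mathsf h(T)$ is a derivation of both.

Finally, setting $c=0$, that is $y=g(x)$, turns identities of $N$-jets into congruences modulo $\mathfrak a^{N+1}$, and identities of $(N-1)$-jets into congruences modulo $\mathfrak a^N$.

### A.2. An approximate symmetry

**Proposition A.1.** *Assume that $\mathrm d\varphi(0)=P_z\oplus P_w$, where $P_z$ is unipotent and close to the identity, and $P_w$ is elliptic and non-resonant up to order $4N$. After a symplectic change of coordinates tangent to the identity, $\varphi=(\mathrm{id}\oplus P_w)\circ\sigma_F$, where $F-F\circ\iota$ and its differential are $O(|g|^N)$.*

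*Proof.* Near each product of at most $2N$ eigenvalues, let $\mathsf h$ be the constant $(-1)^j$, where $j$ is the number of elliptic factors. By non-resonance, $\mathsf h$ is well defined and multiplicative.

So $\mathsf h(T)$ is a real involutive automorphism of $\mathcal J$ that commutes with $T$ and preserves the bracket. It fixes $c$, and it is the identity modulo $y$. By density of polynomials, it is the substitution $x\mapsto\mathsf h(T)x$. Setting $c=0$, we obtain a germ $I$ with
$$\mathrm dI(0)=\mathsf h(\mathrm d\varphi(0))=\iota,\qquad I\circ I\equiv\mathrm{id},\qquad I\circ\varphi\equiv\varphi\circ I,\qquad I^*\Omega\equiv\Omega .$$

Call coordinates $(z,w)$ *adapted* if $I\equiv\iota$ in them. The coordinates $\frac12(x+\iota I(x))$ are adapted. In adapted coordinates, the $w$-component of $g(z,0)$ vanishes modulo the $N$-th power of the ideal generated by $g(z,0)$. Since $P_w-\mathrm{id}$ is invertible, $\mathfrak a$ is generated by $w$ and the $z$-component of $g(z,0)$.

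In particular, the scalings $w\mapsto\lambda w$ preserve $\mathfrak a$. The radial homotopy in $w$ then shows that a closed $\iota$-odd form with coefficients in $\mathfrak a^N$ has a primitive with coefficients in $\mathfrak a^N$.

Apply this to the odd part of $\Omega$. Moser's argument gives a diffeomorphism $\equiv\mathrm{id}$ carrying $\Omega$ to its even part. The equivariant Darboux theorem then provides adapted symplectic coordinates.

In these coordinates write $\varphi=(\mathrm{id}\oplus P_w)\circ\sigma_F$. The map $\sigma_F$ commutes with $\iota$ modulo $\mathfrak a^N$. So the variables $(q',p)$ of $F$ are adapted too, and $\mathrm d(F-F\circ\iota)\equiv0$. Since $F-F\circ\iota$ vanishes on $\{w=0\}$, the radial homotopy gives $F-F\circ\iota\equiv0$. ∎

### A.3. An approximate integral

**Proposition A.2.** *There is $\eta>0$, depending only on $N$ and $e$, with the following property. If $\varphi=\sigma_S$ with $\|\mathrm d^2S\|\le\eta$, there is a germ $K$ such that $K(0)=0$, $K\circ\varphi\equiv K$ and $|\nabla K-\nabla S|\le\frac12|\nabla S|$.*

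*Proof.* For small $\eta$ we can take $\mathsf h=\log$ on a disc around 1. Then $\log T$ is a derivation of the product and of the bracket, it kills $c$, and its exponential is $T$.

Let $X$ be the vector field obtained from $(\log T)x$ by setting $c=0$. Its components lie in $\mathfrak a$, so its flow $\varphi_t$ preserves $\mathfrak a$. We have $\varphi_t^*\Omega\equiv\Omega$, and $\varphi_1=\varphi$ modulo $\mathfrak a^{N+1}$. Since $(T-1)x=y$, modulo $\mathfrak a^2$ the field $X$ is obtained by applying to $g$ the function $(\log\lambda)/(\lambda-1)$ of the matrix $\mathrm d\varphi$. Hence $|X-g|\le C\eta|g|$ near $0$.

Let $\vartheta$ be a primitive of $\Omega$. Cartan's formula gives
$$\varphi^*\vartheta-\vartheta\equiv\int_0^1\varphi_t^*\big(i_X\Omega+\mathrm d(\vartheta(X))\big)\,\mathrm dt\equiv i_X\Omega+\mathrm d\int_0^1\vartheta(X)\circ\varphi_t\,\mathrm dt .$$
The left-hand side is exact. So $X$ is congruent to the Hamiltonian vector field of a function $K$, which we normalize by $K(0)=0$. Then $\mathrm dK(X)\equiv0$, and therefore $K\circ\varphi\equiv K$.

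Finally, $g$ differs from the Hamiltonian vector field of $S$ by at most $\eta|g|$. This gives the gradient estimate for small $\eta$. ∎
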